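\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\step}[1]{\vspace{2mm}\noindent\textbf{#1}\par}

\begin{document}

\title{Single-Source/Sink Network Error Correction Obeys\\ an Approximate Max-Flow Min-Cut Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a combinatorial estimate of the error correction capacity of every acyclic network with one source and one terminal. The link capacities are arbitrary, and so is the collection $\cA$ of link sets that the adversary may control. The role of cuts is played by new objects called blocking sets. If $\Phi$ is the least capacity of a blocking set, $\cE$ is the set of links, and the adversary controls at most $z$ links, then the capacity lies between $\Phi/(f(z)\min\{|\cE|,|\cA|^2\})$ and $f(z)\Phi$. Blocking sets also describe exactly which links can be reduced to vanishing rate without driving the capacity to zero. For fixed $z$ we obtain a polynomial-time $O(|\cE|)$-approximation. When $z$ is part of the input, approximating the capacity even within an exponential factor is NP-hard. Hence, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time reduction to multiple-unicast network coding preserves capacity.
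\end{abstract}

\section{Introduction}
In network error correction, a source sends a message to a terminal through a network of noiseless links, some of which are in the hands of an adversary. The adversary knows the code and the message. It selects a set $A$ of links from a given collection $\cA$ and decides what these links deliver. When all links have unit capacity and any $z$ of them may be selected, Yeung and Cai \cite{YC,CY} prove a max-flow min-cut theorem: the capacity is the minimum cut less $2z$, or zero if this is negative.

No counterpart of this theorem has been available for unequal capacities or general $\cA$. Kim et al.\ \cite{Kim} show that links which cross a cut backwards can increase the capacity, and they give cut-set bounds that are tight for certain families of networks. Kosut et al.\ \cite{Kosut} achieve a cut-set bound for a class of planar networks with an adversarial node, and show that cut-set bounds are not always tight. Families of two-level networks are solved in \cite{BKR,HKKR}. General networks are solved in \cite{Tian} under the additional assumption that the source shares secret randomness with each node. Huang, Ho, Langberg and Kliewer \cite{HHLK14} explain why an exact answer is out of reach: deciding whether a given rate is feasible with zero error is as hard as multiple-unicast network coding, even with one adversarial link. Their reduction is extended to vanishing error in \cite{HLK15}, and the solvability of error-free networks has since been proved undecidable \cite{Li}. These results concern the exact rate. They leave open what determines even the order of magnitude of the capacity.

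This paper answers that question for all acyclic networks and all $\cA$. We define \emph{blocking sets} of links by a finite condition that does not involve the capacities. Without an adversary they are the ordinary cuts. Let $\Phi$ be the least total capacity of a blocking set, let $z$ be the largest size of a set in $\cA$, and let $\cE$ be the set of links. We show that the capacity $C$ satisfies
\begin{equation}\label{main}
\frac{\Phi}{f(z)\min\{|\cE|,|\cA|^2\}}\;\le\; C\;\le\; f(z)\,\Phi ,
\end{equation}
where $f$ depends on $z$ alone. For given $z$ and $|\cA|$, the gap is therefore a constant, whatever the size, topology and link capacities of the network. In the single-error model of \cite{HHLK14} we obtain $\Phi/(5|\cE|)\le C\le 64\Phi$. To our knowledge, no earlier bound is tight for all networks within a factor independent of the link capacities. In particular, the cut-set relaxation of \cite{Kim} is off by an unbounded factor on a network with five nodes.

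We also compare the problem with multiple-unicast in the direction opposite to \cite{HHLK14}. In \cite{HHLK18}, secure network coding with one wiretapped link is reduced back to multiple-unicast, while error correction is treated in the forward direction only. We show that in the model of \cite{Kim} it is NP-hard to approximate $C$ within a factor $2^{|\cE|^a}$, for every fixed $a$. The capacity of $k$-unicast is easily approximated within a factor $k$. In this sense network error correction is strictly harder, unless $\mathrm{P}=\mathrm{NP}$.

The proofs use several earlier ideas. The upper bound combines indistinguishable executions, as in \cite{FLM,Kim}, with the box argument of Erd\H{o}s \cite{Erdos}. In our code, a node that sees two different versions of the message names a short test that separates them. This idea underlies interactive compression \cite{Orlitsky} and is related to the guess-and-forward strategy of \cite{Kim}. The difficulty here is that many nodes must choose tests without hearing from one another. Conlon, Fox, Lee and Sudakov \cite{CFLS} overcome a two-party form of this difficulty in the grid Ramsey problem, and their coloring inspired our Lemma~\ref{subspace}; see \cite{Zhang} for recent work on related colorings. Restrictions of a multivariate polynomial are used as in key predistribution \cite{Blundo}, and we pass from cuts to flows by duality and ball growing, as in \cite{LR}.

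Section II gives the models and defines blocking sets. Sections III and IV prove the upper and lower bounds in (\ref{main}). Section V proves the hardness result, and Section VI discusses what remains open.

\section{Models}
\subsection{Single-Source Single-Sink Network Error Correction}
A network is a directed acyclic graph $\cG=(\cV,\cE)$, possibly with parallel links, in which link $e$ has capacity $c_e>0$. We write $c(N)=\sum_{e\in N}c_e$ and fix a topological order of the nodes. An instance $(\cG,s,t,\cA)$ also specifies a source $s$, a terminal $t\ne s$ and a nonempty collection $\cA\subseteq 2^{\cE}$. Let $z=\max_{A\in\cA}|A|$. An adversarial node is modeled by the set of its outgoing links.

A code of length $n$ has a message set $\cM$ and, for each link $e$, an alphabet of size at most $2^{nc_e}$. The signal sent on a link is a function of the signals delivered to its tail, and also of the message if the tail is $s$. In an \emph{$A$-execution}, each link of $A$ delivers an arbitrary element of its alphabet, and every other link delivers what was sent. The code is \emph{correct} if $t$ can recover the message in every $A$-execution with $A\in\cA$, without knowing $A$. The capacity $C$ is the supremum of $\frac1n\log|\cM|$ over correct codes. Logarithms are binary.

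The vanishing error model of \cite{HHLK14} allows a small fraction of the messages to be decoded wrongly under some attack. Deleting these messages leaves a correct code, so that model has the same capacity.

\subsection{Multiple-unicast Network Coding}
An instance consists of an error-free network and pairs $(s_i,t_i)$, $i=1,\dots,k$, with independent messages. Its capacity is the supremum of the rates that all pairs can attain simultaneously. Let $\mu$ be the smallest of the $k$ maximum flows from $s_i$ to $t_i$. By time sharing and the cut-set bound, the capacity lies in $[\mu/k,\mu]$, both with zero error and with vanishing error.

\subsection{Blocking Sets}
Fix $N\subseteq\cE$. We call the links of $N$ \emph{narrow} and all others \emph{wide}. One should think of a wide link as able to carry several whole messages, and of a narrow link as carrying only short checks. The adversary seeks an $A_1$-execution and an $A_2$-execution that have different messages and look the same to $t$. The following definitions describe the shape of such a pair.

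Fix $A_1,A_2\in\cA$, possibly equal, and let $B=A_1\cup A_2$. A \emph{wide path} is a directed path that starts at $s$ and avoids $N$. Its \emph{type} is the set of its links that belong to $B$. Let $\cP_v$ be the set of types of wide paths ending at $v$, so that $\cP_s=\{\emptyset\}$.

Let $T$ be the set of nodes, including $t$, that have a path to $t$ in $\cG-B$. Narrow links may be used on this path. Form a graph $\cD$ from disjoint copies of $\cG-A_1$ and $\cG-A_2$, with nodes $(v,1)$ and $(v,2)$, by joining $(v,1)$ and $(v,2)$ in both directions for each $v\in T$. A node $v\in T$ \emph{hears} the copy $(u,\sigma)$ if $\cD$ has a path, possibly of length zero, from $(u,\sigma)$ to $(v,1)$. Neither $T$ nor $\cD$ depends on $N$.

A \emph{labeling} is a pair of maps $\ell_1,\ell_2$ from $2^B$ to a set of labels. The label $\ell_\sigma(P)$ stands for the version of the message that arrives along paths of type $P$ in execution $\sigma$. The copy $(u,\sigma)$ \emph{holds} the labels $\ell_\sigma(P)$, $P\in\cP_u$. For $X\subseteq T$, let $\sim_X$ be the equivalence relation on labels generated by
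\[
\ell_1(P)\sim_X\ell_2(P),\qquad v\in X,\ P\in\cP_v .
\]

\begin{definition}
A labeling is \emph{confusing} for $(N,A_1,A_2)$ if the following conditions hold.
\begin{itemize}
\item[(C1)] $\ell_1(\emptyset)\ne\ell_2(\emptyset)$, and $\ell_1(P)=\ell_2(P)$ for all $P\in\cP_t$.
\item[(C2)] $\ell_\sigma(P\cup\{e\})=\ell_\sigma(P)$ whenever $e=(u,v)$ is a wide link of $B\setminus A_\sigma$ and $P\in\cP_u$.
\item[(C3)] Every nonempty $X\subseteq T$ contains a node $v$ such that no copy heard by $v$ holds two distinct $\sim_X$-equivalent labels.
\end{itemize}
The set $N$ is \emph{blocking} if a confusing labeling exists for some $A_1,A_2\in\cA$. We let $\Phi=\min\{c(N):N\text{ is blocking}\}$.
\end{definition}

Condition (C1) says that the messages differ while $t$ receives the same versions, and (C2) says that honest links do not alter a version. The nodes of $T$ can report reliably to $t$, so the adversary must deceive all of them. Condition (C3) will allow it to do so one node at a time. The set $\cE$ is always blocking. If $\cA=\{\emptyset\}$, then $N$ is blocking exactly when it separates $s$ from $t$.

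\begin{example}
Take nodes $s,u_1,u_2,v,t$. The links $e_1=(s,u_1)$, $e_2=(s,u_2)$, $(u_1,t)$, $(u_2,t)$ and $(s,v)$ have capacity one. The links $(u_1,u_2)$, $(u_2,v)$ and $(v,t)$ have capacity $\epsilon$ and form $N$. Let $\cA$ consist of $A_1=\{e_1\}$ and $A_2=\{e_2\}$. Set $\ell_1(\emptyset)=a$ and $\ell_2(\emptyset)=b$, and for both $\sigma$ set $\ell_\sigma(\{e_1\})=b$ and $\ell_\sigma(\{e_2\})=a$. Only $t$ hears a copy that holds two labels, and $\sim_{\{t\}}$ is equality. So $N$ is blocking, and Theorem~\ref{upper} below gives $C=O(\epsilon)$.

If $(u_1,u_2)$ is given capacity one, then rate one is achievable for every $\epsilon>0$. Indeed, $u_1$ and $u_2$ forward their words, $u_2$ names a position at which the two words differ, and $v$ sends this position and the true bit to $t$.

The relaxation of \cite{Kim} takes a cut $(S,S^c)$ and adds unbounded reliable links along all paths inside $S$ and inside $S^c$. If $S$ contains some $u_i$ or omits $v$, this creates a reliable path of capacity one. Otherwise it widens $(u_1,u_2)$. Every bound obtained from this relaxation is therefore at least one.
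\end{example}

\section{Capacity and Blocking Sets: Upper Bound}
In this section we show that a blocking set limits the rate of every code, however large the capacities of the other links are.

\begin{theorem}\label{upper}
If $N$ is blocking, then $C\le 2^{4^z+2}\,c(N)$.
\end{theorem}

We first recall the box inequality, which goes back to \cite{Erdos}.

\begin{lemma}\label{box}
Let $Y\subseteq\cM^p$ have density $\delta$. For $j=1,\dots,p$, let $x_{j,1},\dots,x_{j,a_j}$ be uniform elements of $\cM$, all independent. With probability at least $\delta^{a_1\cdots a_p}$, every tuple $(x_{1,i_1},\dots,x_{p,i_p})$ belongs to $Y$.
\end{lemma}
\begin{proof}
Suppose an event depends on independent variables $x$ and $w$, and has probability $g(w)$ given $w$. The probability that it holds for each of $a$ independent copies of $x$ is $\mathbb{E}[g^a]\ge(\mathbb{E}g)^a$. Apply this to the $p$ coordinates in turn.
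\end{proof}

We now prove Theorem~\ref{upper}. Fix a confusing labeling for $(N,A_1,A_2)$ and a correct code of length $n$. We will turn each substitution of messages for labels into a pair of executions, and then show that many of these pairs look the same to $t$.

Let $L$ be the set of labels held by some copy. We claim that
\begin{equation}\label{Lsize}
|L|\le 4^z+1 .
\end{equation}
If $A_1$ and $A_2$ intersect, then $|L|\le 2\cdot2^{2z-1}$. Otherwise, the last link $e$ of a nonempty type $P$ lies outside some $A_\sigma$, and (C2) gives $\ell_\sigma(P)=\ell_\sigma(P\setminus\{e\})$. So each nonempty type contributes at most one new label, and (\ref{Lsize}) follows.

\step{Step 1: Describe the state of a node.}
We define states recursively. A \emph{state} of $v$ consists of a signal for each narrow link entering $v$, a state of $u$ for each wide link $(u,v)$, and a message if $v=s$. A state determines the signals delivered to $v$: on a wide link $(u,v)$, take the signal that $u$ sends in the recorded state. Hence it also determines the signals that $v$ sends.

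The \emph{tag} that a state sends on a narrow link is the signal on that link. The tag that it sends on a wide link is the tuple of all its incoming tags. Unfolding the recursion, a state of $v$ is the same thing as a message for each wide path ending at $v$, together with a tag for each link entering $v$.

\step{Step 2: Construct two executions.}
Given an assignment $\varphi:L\to\cM$, we give a state to each copy $(v,\sigma)$, in topological order of $v$. A wide path of type $P$ receives the message $\varphi(\ell_\sigma(P))$. Writing $\bar\sigma=3-\sigma$, an incoming link $e=(u,v)$ receives
\begin{itemize}
\item the tag sent on $e$ by $(u,\sigma)$, if $e\notin A_\sigma$;
\item the tag sent on $e$ by $(u,\bar\sigma)$, if $e\in A_\sigma\setminus A_{\bar\sigma}$ and $v\in T$;
\item a fixed tag that depends only on $e$, in all other cases.
\end{itemize}
If $e\notin A_\sigma$ is wide, then by (C2) the state of $u$ recorded at $(v,\sigma)$ is the state of $(u,\sigma)$. Thus every link outside $A_\sigma$ delivers what was sent. The states of the copies $(v,\sigma)$ therefore define an $A_\sigma$-execution with message $\varphi(\ell_\sigma(\emptyset))$.

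Call $v\in T$ \emph{balanced} if its two copies send the same tags. Call $\varphi$ \emph{good} if every node of $T$ is balanced.

\begin{lemma}\label{same}
Let $v\in T$. Suppose that all earlier nodes of $T$ are balanced, and that $\varphi(\ell_1(P))=\varphi(\ell_2(P))$ for all $P\in\cP_v$. Then the two copies of $v$ have the same state.
\end{lemma}
\begin{proof}
Their messages agree by hypothesis. An incoming link outside $B$ has its tail in $T$, and this tail is balanced. A link in exactly one of $A_1,A_2$ gives both copies the tag sent in the execution where it is honest. A link in $A_1\cap A_2$ gives both the fixed tag.
\end{proof}

If $\varphi$ is good, then by (C1) and Lemma~\ref{same} the terminal receives the same signals in both executions. Since the code is correct, $\varphi(\ell_1(\emptyset))=\varphi(\ell_2(\emptyset))$. These two labels are distinct, so for uniform $\varphi$,
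\begin{equation}\label{few}
\Pr\{\varphi\text{ is good}\}\le 1/|\cM| .
\end{equation}

\step{Step 3: Separate the labels one node at a time.}
The \emph{trace} of $\varphi$ is the list of signals sent on $N$ in the two executions. It takes at most $2^q$ values, where $q=2n\,c(N)$. By induction in topological order, the trace determines all tags, both sent and received.

Using (C3) repeatedly, order $T$ as $v_1,\dots,v_r$ so that no copy heard by $v_i$ holds two distinct $\sim_i$-equivalent labels, where $\sim_i$ denotes $\sim_{\{v_i,\dots,v_r\}}$. Each $\sim_{i+1}$ refines $\sim_i$, and $\sim_{r+1}$ is equality. Let $\delta_i$ be the fraction of good assignments among those that are constant on the classes of $\sim_i$. Lemma~\ref{same} and induction give $\delta_1=1$.

Suppose that the $p$ classes of $\sim_i$ in $L$ split into $a_1,\dots,a_p$ classes of $\sim_{i+1}$, and let $\pi_i=a_1\cdots a_p$. If $\pi_i=1$, then $\delta_{i+1}=\delta_i$.

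\begin{lemma}\label{split}
$\delta_{i+1}\ge(2^{-q}\delta_i)^{\pi_i}$.
\end{lemma}
\begin{proof}
Identify the assignments that are constant on $\sim_i$-classes with $\cM^p$. There is a set $Y\subseteq\cM^p$ of density at least $2^{-q}\delta_i$ whose members are good and have a common trace $\tau$.

Let $\varphi$ be constant on $\sim_{i+1}$-classes. A \emph{projection} of $\varphi$ is obtained by choosing one subclass in each $\sim_i$-class and extending its value to the whole class. By Lemma~\ref{box}, at least a fraction $(2^{-q}\delta_i)^{\pi_i}$ of these $\varphi$ have all their projections in $Y$. We show that each such $\varphi$ is good.

Let $\mathcal{H}$ be the set of copies heard by at least one of $v_1,\dots,v_i$. By the definition of $\cD$, each incoming tag of a copy in $\mathcal{H}$ is either fixed or sent by a copy in $\mathcal{H}$. We claim that under $\varphi$ every copy in $\mathcal{H}$ sends the tags determined by $\tau$. Consider such a copy. By induction in topological order, it receives the tags determined by $\tau$. The distinct labels that it holds lie in distinct $\sim_i$-classes, because $\sim_i$ refines $\sim_j$ for $j\le i$. Hence some projection $\psi\in Y$ agrees with $\varphi$ on all these labels. The copy then has the same state under $\varphi$ as under $\psi$, which proves the claim.

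Both copies of each of $v_1,\dots,v_i$ lie in $\mathcal{H}$, and $\tau$ is the trace of a good assignment. So these nodes are balanced under $\varphi$. For $j>i$ and $P\in\cP_{v_j}$ we have $\varphi(\ell_1(P))=\varphi(\ell_2(P))$. Lemma~\ref{same}, applied in topological order, now shows that the remaining nodes of $T$ are balanced.
\end{proof}

\step{Step 4: Bound the rate.}
Let $b_i=2q-\log\delta_i$, so that $b_1=2q$. Then $b_{i+1}\le\pi_i b_i$. This is clear if $\pi_i=1$, and it follows from Lemma~\ref{split} if $\pi_i\ge2$. Since $a\le2^{a-1}$ for positive integers $a$, the number $\log\pi_i$ is at most the increase in the number of classes at step $i$. Hence $\pi_1\cdots\pi_r\le2^{|L|-1}$. By (\ref{few}) and (\ref{Lsize}),
\[
\log|\cM|\le-\log\delta_{r+1}\le 2^{|L|}q\le 2^{4^z+2}\,n\,c(N).
\]
This proves Theorem~\ref{upper}.

\section{Capacity and Blocking Sets: Lower Bound}
In this section we show that blocking sets are the only obstruction. Define $\kappa_0=1$ and $\kappa_j=1+j\kappa_{j-1}$. Thus $\kappa_2=5$ and $\kappa_j<3\cdot j!$.

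\begin{theorem}\label{lower}
If $N$ is not blocking, then $C\ge\min_{e\notin N}c_e/\kappa_{2z}$. Moreover, there is a function $\gamma$ such that every instance satisfies
\[
C\ge\frac{\Phi}{\kappa_{2z}\min\{|\cE|,\ \gamma(z)|\cA|^2\}} .
\]
\end{theorem}

Theorems~\ref{upper} and~\ref{lower} together give (\ref{main}). We begin with the lemma that supplies the tests. A node that sees two vectors with difference $d$ will ask for vectors to be reported modulo a subspace $U(d)$.

\begin{lemma}\label{subspace}
For every $k\ge1$ and $\eta>0$ there are a finite field $\F$ of characteristic two and integers $\nu_0,J$ with the following property. For each multiple $\nu$ of $\nu_0$, one can assign to every nonzero $d\in\F^\nu$ a subspace $U(d)$ of codimension at most $\eta\nu$, using at most $J$ different subspaces, so that for all nonzero $d_1,\dots,d_k$, not necessarily distinct,
\[
d_j\notin U(d_1)+\dots+U(d_k)\quad\text{for some } j .
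\]
\end{lemma}
\begin{proof}
Let $\theta_1=1$. For $\rho=1,\dots,k$ let $D_\rho=\lceil k^2\theta_\rho/\eta\rceil$ and $\theta_{\rho+1}=\theta_\rho+kD_\rho^k$. Let $Z$ be a set of size $\theta_{k+1}$. We choose field elements $\alpha_{y,i}$ for $y\in Z$ and $1\le i\le k$, and associate with a tuple $(y_1,\dots,y_k)\in Z^k$ the point $(\alpha_{y_1,1},\dots,\alpha_{y_k,k})$. Two tuples are \emph{disjoint} if no element of $Z$ occurs in both.

Let $\mathcal{Q}_\rho$ be the space of polynomials in $X_1,\dots,X_k$ of degree less than $D_\rho$ in each variable. We require that no nonzero member of $\mathcal{Q}_\rho$ vanishes at the points of $D_\rho^k$ pairwise disjoint tuples. For each $\rho$ and each such family of tuples, this asks that a determinant be nonzero. As a polynomial over $\F_2$ in the $\alpha_{y,i}$, the determinant is not zero: the coordinates of the points are distinct indeterminates, and over an extension field they can be specialized to a grid of side $D_\rho$. There are finitely many determinants, so all requirements can be met in a large enough field $\F$.

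Let $\nu_0=\prod_\rho D_\rho^k$. For each $\rho$, fix a linear isomorphism $d\mapsto d^{(\rho)}$ from $\F^\nu$ to the space of lists of $\nu/D_\rho^k$ members of $\mathcal{Q}_\rho$. Let $S_{\rho,y}$ be the subspace of those $d$ for which $d^{(\rho)}$ becomes identically zero under each of the $k$ separate substitutions $X_i=\alpha_{y,i}$. Its codimension is at most $k\nu/D_\rho$.

For $d\ne0$, take a maximal family of pairwise disjoint tuples at whose points $d^{(\rho)}$ vanishes, and let $\Lambda_\rho(d)\subseteq Z$ be the set of their entries. Then $|\Lambda_\rho(d)|\le kD_\rho^k$. Furthermore,
\begin{equation}\label{avoid}
y_1,\dots,y_k\notin\Lambda_\rho(d)\ \Longrightarrow\ d\notin S_{\rho,y_1}+\dots+S_{\rho,y_k}.
\end{equation}
Indeed, every member of this sum vanishes at the point of $(y_1,\dots,y_k)$, and by maximality $d^{(\rho)}$ does not.

Choose $y(d)\in Z$ outside $\Lambda_1(d)\cup\dots\cup\Lambda_k(d)$, which the size of $Z$ permits. Define
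\begin{align*}
\Theta_\rho(d)&=\{y(d)\}\cup\Lambda_1(d)\cup\dots\cup\Lambda_{\rho-1}(d),\\
U(d)&=\bigcap_{\rho=1}^k\ \bigcap_{y\in\Theta_\rho(d)}S_{\rho,y}.
\end{align*}
Since $|\Theta_\rho(d)|\le\theta_\rho$, the codimension of $U(d)$ is at most $\sum_\rho\theta_\rho k\nu/D_\rho\le\eta\nu$. At most $J=2^{k|Z|}$ subspaces occur.

Suppose that every $d_j$ lies in $\sum_iU(d_i)$. For each $j$ and each $\rho\le k$, there is then an $i$ with $\Theta_\rho(d_i)\subseteq\Lambda_\rho(d_j)$. Otherwise we could choose $y_i\in\Theta_\rho(d_i)\setminus\Lambda_\rho(d_j)$ for all $i$ and contradict (\ref{avoid}). It follows that $\Theta_{\rho+1}(d_j)$ contains $\Theta_\rho(d_i)$ together with the element $y(d_j)$, which is not in $\Theta_\rho(d_i)$. By induction on $\rho$, each $\Theta_\rho(d_j)$ contains at least $\rho$ distinct members of $\{y(d_1),\dots,y(d_k)\}$. For $\rho=k+1$ this is impossible.
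\end{proof}

We now prove Theorem~\ref{lower}. Steps 1 to 3 construct, for an arbitrary $N\subseteq\cE$ and $\eta>0$, a code that can fail only by way of a confusing labeling. Step 4 fits the code to the capacities, and Step 5 superposes many such codes. We apply Lemma~\ref{subspace} with $k=|\cV|$ and take $\F^\nu$ as the message set.

\step{Step 1: Send a bounded number of versions on each wide link.}
Let $\cE_v$ be the set of links whose head is $v$ or precedes $v$. A \emph{slot} of $v$ is a pair $(B,P)$, where $B\subseteq\cE_v$, $|B|\le2z$, and $P$ is the intersection of $B$ with some wide path ending at $v$. A \emph{table} of $v$ places a vector of $\F^\nu$ in each slot. It is \emph{sparse} if, for each $j\le2z$, the slots with $|B|\le j$ contain at most $\kappa_j$ distinct nonzero vectors. The alphabet of a wide link $(u,v)$ is the set of sparse tables of $u$. In particular, the adversary can deliver only sparse tables.

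For each slot $(B,P)$ of $v\ne s$, fix a wide path to $v$ that meets $B$ in $P$, and let $e=(u,v)$ be its last link. The \emph{parent} of the slot is the slot $(B\cap\cE_u,P\setminus\{e\})$ in the table delivered by $e$.

We define the operation of the nodes in topological order. The source places the message in all its slots. At any other node $v$, call $B\subseteq\cE_v$ \emph{plausible} if some $B$-execution, with some message, delivers to $v$ the tables that it has actually received. This involves only the operation of earlier nodes. If $B$ is plausible, then $v$ fills each slot $(B,P)$ with the entry of its parent. Otherwise it fills these slots with zero. Each node sends its table on all its wide outgoing links, which the next lemma allows.

\begin{lemma}\label{sparse}
Whatever sparse tables $v$ receives, the table that it computes is sparse.
\end{lemma}
\begin{proof}
This is clear for $v=s$. For $v\ne s$, fix $j$ and consider the plausible sets of size at most $j$. We may assume that there is one. Let $B_0$ be the empty set if it is plausible. Otherwise let $B_0$ be one of these sets whose latest head is as early as possible. Fix a $B_0$-execution, with message $m_0$, that produces the input of $v$.

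Consider a nonzero entry in a slot $(B,P)$ of $v$ with $|B|\le j$. Then $B$ is plausible. Follow the parents of this slot backwards in the fixed execution. The entry stays the same until we reach $s$ or a link $e=(u,w)\in B_0$. In the first case it equals $m_0$. In the second case it is delivered by $e$ in a slot with first component $B\cap\cE_u$. By the choice of $B_0$, some link of $B$ has its head at or after $w$, and so $|B\cap\cE_u|\le j-1$. The table delivered by $e$ has at most $\kappa_{j-1}$ distinct nonzero vectors in such slots. There are thus at most $1+j\kappa_{j-1}$ possibilities for the entry, and only one if $j=0$.
\end{proof}

A sparse table is described by $\kappa_{2z}$ vectors and a pointer for each slot.

\step{Step 2: Add tests and reports on all links.}
For each ordered pair of its slots with distinct entries $x,x'$, a node issues the \emph{test} $U(x-x')$, described by its index among the $J$ subspaces. Tests are forwarded along every directed path of $\cG$, with a separate field of fixed length for each path. Let $H_v$ be the set of tests that $v$ issues or receives. Let $U_v$ be their intersection, with $U_v=\F^\nu$ if there are none. The \emph{report} of $v$ consists of $H_v$ and the table of $v$ reduced modulo $U_v$. Reports are also forwarded along every directed path in separate fields.

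The numbers of slots and fields, and hence the bound on $|H_v|$, depend only on $\cG$ and $z$. So there is a constant $\beta=\beta(\cG,z)$ such that, for a message of $M=\nu\log|\F|$ bits, link $e$ carries at most
\begin{equation}\label{load}
\big(\kappa_{2z}\mathbf{1}_{\{e\notin N\}}+\beta\eta\big)M+O(1)
\end{equation}
bits. The last term does not depend on $M$, and by padding the bound holds for every $M$.

\step{Step 3: Extract a labeling from a decoding failure.}

\begin{lemma}\label{extract}
Let $A_1,A_2\in\cA$. If an $A_1$-execution and an $A_2$-execution of this code have different messages and deliver the same signals to $t$, then there is a confusing labeling for $(N,A_1,A_2)$.
\end{lemma}
\begin{proof}
Let $B=A_1\cup A_2$. In both executions $B\cap\cE_v$ is plausible at every $v\ne s$, as the execution itself shows. So every slot $(B\cap\cE_v,P)$ is copied from its parent. We claim that in execution $\sigma$ its entry depends only on $P$ and not on $v$. Follow the parents backwards, noting that links outside $B$ are honest. If $P=\emptyset$, we reach $s$, and the entry is the message. Otherwise the first link of $B$ that we meet is the last link $e=(u,w)$ of $P$, and the entry is the one delivered by $e$ in slot $(B\cap\cE_u,P\setminus\{e\})$.

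Let $\ell_\sigma(P)\in\F^\nu$ be this entry, and label arbitrarily the subsets of $B$ that are not types. The description just given implies (C2). Condition (C1) holds because the messages differ and $t$ computes the same table in both executions.

Each $v\in T$ has the same report in both executions, because the report reaches $t$ along a path that avoids $B$. Hence $H_v$ and $U_v$ are the same in both, and
\begin{equation}\label{diff}
\ell_1(P)-\ell_2(P)\in U_v,\qquad v\in T,\ P\in\cP_v .
\end{equation}
An honest link passes on all the tests of its tail. So the set of tests can only grow along a path of $\cD$. Consequently, if $v$ hears a copy that holds labels $x\ne x'$, then $U_v\subseteq U(x-x')$.

Suppose that (C3) fails for $X$. Then each $v\in X$ hears a copy that holds distinct labels $x_v\sim_Xx_v'$. Let $d_v=x_v-x_v'\ne0$. Summing (\ref{diff}) along a chain of equivalences gives
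\[
d_v\in\sum_{w\in X}U_w\subseteq\sum_{w\in X}U(d_w)\qquad\text{for every }v\in X .
\]
Since $|X|\le k$, this contradicts Lemma~\ref{subspace}.
\end{proof}

\step{Step 4: Use a single code.}
If $N$ is not blocking, then the code is correct by Lemma~\ref{extract}. Let $R<\min_{e\notin N}c_e/\kappa_{2z}$ and $M=\lfloor nR\rfloor$. All capacities are positive, so for small $\eta$ and large $n$ the load (\ref{load}) is at most $nc_e$ on every link. This proves the first statement of Theorem~\ref{lower}.

For the second statement we may assume $\Phi>0$. The set $\{e:c_e<\Phi/|\cE|\}$ has total capacity less than $\Phi$, so it is not blocking. Hence $C\ge\Phi/(\kappa_{2z}|\cE|)$.

\step{Step 5: Superpose codes as in a flow.}
Fix $A_1,A_2\in\cA$ and let $B=A_1\cup A_2$. Call $F\subseteq\cE$ \emph{sufficient} if there is no confusing labeling for $(\cE\setminus F,A_1,A_2)$. Sufficient sets play the role of the paths in an ordinary flow. Let $\lambda=2\cdot4^z$ and $\gamma(z)=6(2z+1)^2\lambda^{\lambda+1}$.

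\begin{lemma}\label{flow}
There are weights $w_F\ge0$ on the sufficient sets such that $\sum_Fw_F=\Phi/\gamma(z)$ and $\sum_{F\ni e}w_F\le c_e$ for every link $e$.
\end{lemma}
\begin{proof}
Let $\xi_e\ge0$ be lengths under which every sufficient set has total length at least one, and let $\Xi=\sum_ec_e\xi_e$. By linear programming duality it is enough to prove $\Xi\ge\Phi/\gamma(z)$. Since $\Phi>0$, the set $\cE$ is sufficient, and so $\Xi>0$. Let $\Delta=2(2z+1)\Xi/\Phi$.

Call $s$ and the heads of the links of $B$ \emph{roots}. For a root $x$, let $\mathrm{dist}_x$ be the distance from $x$ in $\cG-B$. Choose a radius $\rho_x$ uniformly in $[0,\Delta)$, and cut each link $e=(u,v)\in\cE$ with
\[
\mathrm{dist}_x(u)\le\rho_x<\mathrm{dist}_x(u)+\xi_e .
\]
Each root cuts $e$ with probability at most $\xi_e/\Delta$. So for some choice of radii the cut links have total capacity at most $\Phi/2$, and the set $F_0$ of uncut links is sufficient.

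A path from $s$ in $F_0$ breaks into at most $2z+1$ segments. Each starts at a root $x$ and avoids $B$, except possibly in its last link. By induction along the segment, each of its links $e=(u,v)$ satisfies $\mathrm{dist}_x(u)+\xi_e\le\rho_x$. Replacing the part of each segment outside $B$ by a shortest path, we get a path in $\cG$ with the same type and endpoint, and with length at most $(2z+1)\Delta$.

Up to renaming there are at most $\lambda^\lambda$ labelings. When $F_0$ is the set of wide links, each of them violates one of (C1)--(C3). A violation of (C1) or (C2) is witnessed by at most one wide path. If $X$ violates (C3), then fewer than $\lambda$ generating pairs suffice to generate $\sim_X$, and each pair is witnessed by a wide path ending in $X$. The endpoints of these paths form a nonempty set $X'$ with the same equivalence relation, so $X'$ also violates (C3). For each node of $X'$, two more wide paths witness the equivalent labels in a copy that it hears. Thus at most $3\lambda$ paths witness the violation.

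Let $F$ be the union of the short replacements of all these paths, over all labelings. The violations depend only on the types and endpoints of their witnesses, and they persist when further wide paths are present. Hence $F$ is sufficient, and
\[
1\le\sum_{e\in F}\xi_e\le3\lambda^{\lambda+1}(2z+1)\Delta=\gamma(z)\,\Xi/\Phi .\qedhere
\]
\end{proof}

Split a message of $M$ bits into pieces with sizes proportional to the weights $w_F$, and send the piece for $F$ using the code with $N=\cE\setminus F$. Different messages differ in some piece. By Lemma~\ref{extract}, an $A_1$-execution and an $A_2$-execution with different messages therefore look different to $t$.

Run these codes side by side on the same message for all $|\cA|^2$ pairs $(A_1,A_2)$. The resulting code is correct. By (\ref{load}), link $e$ carries at most
\[
\big(|\cA|^2\kappa_{2z}\gamma(z)\,c_e/\Phi+\beta'\eta\big)M+O(1)
\]
bits, where $\beta'$ does not depend on $\eta$ or $M$. Taking $\eta$ small gives $C\ge\Phi/(\kappa_{2z}\gamma(z)|\cA|^2)$. This completes the proof of Theorem~\ref{lower}.

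\vspace{2mm}
The two theorems have the following consequences. The first is immediate.

\begin{corollary}\label{dichotomy}
Let the links of $N$ have capacity $\epsilon>0$, and let all other links have fixed capacities of at least one. If $N$ is blocking, then $C=O(\epsilon)$. Otherwise $C\ge1/\kappa_{2z}$ for every $\epsilon>0$.
\end{corollary}

\begin{corollary}\label{algo}
For each fixed $z$, one can compute in polynomial time a number $W$ with $W/\kappa_{2z}\le C\le2^{4^z+2}|\cE|\,W$.
\end{corollary}
\begin{proof}
Let $W$ be the largest link capacity for which $\{e:c_e<W\}$ is not blocking, or zero if there is none. Then $\{e:c_e\le W\}$ is blocking, and the bounds follow from Theorems~\ref{upper} and~\ref{lower}.

To test whether a set is blocking, try all pairs $A_1,A_2$ and all of the boundedly many labelings. The sets $\cP_v$ are computed in topological order. To test (C3), start with $X=T$ and repeatedly delete a node that meets the requirement for the current $X$. Since $\sim_X$ grows with $X$, no node of a violating set is ever deleted. So (C3) holds exactly when this process empties $X$.
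\end{proof}

\section{Reduction from Minimum Bisection to Network Error Correction}
In this section we show that Corollary~\ref{algo} has no analogue for unbounded $z$, unless $\mathrm{P}=\mathrm{NP}$. We use the model of \cite{Kim}. The input is a network with rational capacities written in binary, together with an integer $z$, and the adversary may control any $z$ links.

\begin{theorem}\label{hard}
For every fixed integer $a\ge1$, it is NP-hard to approximate $C$ within a factor $2^{|\cE|^a}$, even if the capacities take only two values. Consequently, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm converts every such instance into a multiple-unicast instance whose capacity equals $C$, or is within a polynomial factor of $C$.
\end{theorem}
\begin{proof}
Given a graph on $2h$ vertices and an integer $b$, it is NP-hard to decide whether the vertices can be split into two sets of size $h$ with at most $b$ crossing edges \cite{GJS}. We may assume that $b$ is at most the number of edges. Let $w=2b+1$ and $z=wh+b$. A \emph{protected connection} consists of $2z+1$ parallel links, which repetition and majority voting make reliable.

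The network has nodes $s,s',t$, a node $u_i$ for each vertex $i$, and a node $r_{ij}$ for each edge $\{i,j\}$. The links of capacity one are
\begin{itemize}
\item a \emph{bundle} of $w$ parallel links from $s$ to each $u_i$;
\item protected connections from $s$ to $s'$, from each $u_i$ to $t$, and from $u_i$ and $u_j$ to each $r_{ij}$.
\end{itemize}
The links of capacity $\epsilon$, which form a set $N$, are
\begin{itemize}
\item protected connections from each $u_i$ to $s'$ and from $s'$ to $t$;
\item a single link from each $r_{ij}$ to $s'$.
\end{itemize}
We show that $C\le\epsilon|\cE|$ if the required bisection exists, and $C\ge1/w\ge1/|\cE|$ otherwise.

\vspace{1mm}
\emph{Suppose that $V_1,V_2$ is such a bisection.} If a code has more than $2^{nc(N)}$ messages, then there are messages $m_1\ne m_2$ whose error-free executions agree on $N$. Let $A_\sigma$ consist of the bundles of $V_\sigma$ and the links $(r_{ij},s')$ of the crossing edges. Then $|A_\sigma|\le z$. When $m_\sigma$ is sent, the adversary makes the bundles of $V_\sigma$ deliver the signals of the other message, and makes its remaining links deliver their common error-free signals.

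In both executions, $u_i$ has the error-free input of $m_2$ if $i\in V_1$, and that of $m_1$ if $i\in V_2$. If $\{i,j\}$ does not cross, then $r_{ij}$ also has the input of one of the two error-free executions. Hence all links of $N$ entering $s'$ deliver their common error-free signals. So $s'$ has the error-free input of the true message and sends the common signals to $t$. The terminal cannot distinguish the two executions, and thus $C\le c(N)$.

\vspace{1mm}
\emph{Suppose that there is no such bisection.} The source sends a message of $\lfloor n/w\rfloor$ bits on all its links. Each $u_i$ forwards its $w$ received words to $t$ and to each $r_{ij}$. Each $u_i$ and each $r_{ij}$ sends to $s'$, for every pair of distinct words that it receives, a position at which they differ. Node $s'$ sends to $t$ all the positions it receives, together with the bits of the message at these positions. The links of $N$ carry $O(\log n)$ bits, which is allowed for large $n$.

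Suppose that an $A_1$-execution with message $m_1$ and an $A_2$-execution with message $m_2\ne m_1$ look the same to $t$. Then each bundle link delivers the same word in both, and in neither does $s'$ receive a position at which $m_1$ and $m_2$ differ. So no bundle delivers both messages. Likewise, if $r_{ij}$ receives both, then its outgoing link lies in $A_1\cap A_2$.

A bundle link that does not deliver $m_\sigma$ lies in $A_\sigma$. Thus all $2wh$ bundle links lie in $A_1\cup A_2$, and at most $2z-2wh<w$ of them lie in both sets. Each bundle therefore delivers exactly one of $m_1,m_2$. Let $V_\sigma$ be the set of vertices whose bundles do not deliver $m_\sigma$. These two sets partition the vertices, and $w|V_\sigma|\le z<w(h+1)$, so both have size $h$. The links $(r_{ij},s')$ of all crossing edges lie in $A_1$, so there are at most $z-wh=b$ of them. This is a contradiction. The code is therefore correct, and $C\ge1/w$.

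\vspace{1mm}
Taking $\epsilon=4^{-|\cE|^a}/(2|\cE|^2)$ proves the first statement. The instances have size polynomial in $|\cE|$, and multiple-unicast capacity can be approximated in polynomial time within the number of pairs (Section II-B). A conversion as in the second statement would therefore distinguish the two cases in polynomial time.
\end{proof}

\section{Conclusion}
Blocking sets determine the order of magnitude of the error correction capacity of every acyclic network, for deterministic codes against an omniscient adversary. Up to the factor in (\ref{main}), it suffices to forward a bounded number of versions of each piece of the message, along with tests of vanishing rate. Corollary~\ref{dichotomy} is exact: shrinking a set of links drives the capacity to zero if and only if the set is blocking. In terms of complexity, exact feasibility is as hard as multiple-unicast already for $z=1$ \cite{HHLK14}, whereas approximation within a linear factor is easy for every fixed $z$. For unbounded $z$, even approximation within an exponential factor is NP-hard.

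Several questions remain. We have not shown that the factor $\min\{|\cE|,|\cA|^2\}$ is necessary, and we do not know whether the capacity for $z=1$ can be approximated within an absolute constant. Our function $f$ is doubly exponential in $z$, and we have not addressed the efficiency of the codes or networks with cycles. Finally, Theorem~\ref{hard} concerns reductions that preserve capacity. It does not exclude a reduction to multiple-unicast that preserves only the feasibility of one given rate, or a reduction for fixed $z$.

\end{document}
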